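\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bt}{\bm{\tau}}

\begin{document}

\title{Repairing Reed--Solomon Codes over Prime Fields\\ to Within a Constant Gap of the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one symbol of a Reed--Solomon codeword is lost, the cut-set bound limits how few bits $d$ surviving nodes can send to restore it. Over suitable extension fields, linear schemes attain this bound. Over a prime field $\F_p$ they save nothing, and nonlinear schemes that approach the bound for every failed node and every helper set have been known only for codes of dimension two. We solve this problem in all dimensions. For every length $n$, dimension $k$, number of helpers $d$, and prime $p\ge n$, we construct a Reed--Solomon code whose repair bandwidth exceeds the cut-set bound by at most a constant independent of $p$.

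We also determine the size of the gap for $k\ge3$. Over large prime fields, the smallest gap of any Reed--Solomon code is $(d-k+1)^d$, up to factors polynomial in $n$. For all evaluation points outside a vanishing outage set, the gap is instead $\Theta((\log p)^{1-1/(d-2)})$. The lower bounds allow arbitrary repair functions. The constant-gap and outage-set viewpoint follows the work on interference alignment of Niesen and Maddah-Ali, and the lower bounds rest on an entropy inequality for polynomial dilates.
\end{abstract}

\section{Introduction}

In a distributed storage system, each node holds one symbol of a codeword, and a failed node is rebuilt from messages sent by $d$ helper nodes. For a maximum-distance-separable code of dimension $k$ over a field $\F$, the helpers must send at least
\begin{equation}\label{eq:cutset}
\frac{d}{s}\log|\F|,\qquad s\triangleq d-k+1,
\end{equation}
bits in total \cite{dimakis}. Approaching this \emph{cut-set bound} is an interference-alignment problem \cite{cadambe}: the contributions of the $k-1$ unwanted dimensions of the codeword have to overlap in the helpers' messages.

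\subsection{Background}

Repair schemes for Reed--Solomon codes fall into two classes.
\begin{enumerate}
\item \emph{Linear repair over extension fields.} Each helper sends some linear functionals of its symbol over a subfield \cite{shanmugam,gw}. Ye and Barg \cite{yb} approached \eqref{eq:cutset} in this way, and Tamo, Ye, and Barg \cite{tyb} attained it. The known lower bounds on the required extension degree, or sub-packetization, are at least exponential for high-rate codes \cite{tyb,ag}. They assume that repair is linear and meets \eqref{eq:cutset} exactly.
\item \emph{Nonlinear repair over prime fields.} A linear function of a symbol of $\F_p$ reveals either all of it or nothing. Guruswami and Wootters \cite{gw} asked what nonlinear functions can do. The question also matters for Shamir's secret sharing, where a repair scheme is a local leakage attack \cite{bdir}.
\end{enumerate}

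The closest earlier work is that of Con and Tamo \cite{ct}, who gave the first schemes of the second class. For $k=2$, they showed that Reed--Solomon codes over $\F_p$ can come within a constant of \eqref{eq:cutset} for every failed node and every helper set. For larger $k$, they obtained such a guarantee for restricted helper sets, or after folding the code into an array code. They also raised the lower bound \eqref{eq:cutset} by a term logarithmic in $k$. Further nonlinear schemes, for long codes, appear in \cite{cstw}. To our knowledge it has remained open whether, for $k\ge3$, a Reed--Solomon code over a prime field can approach \eqref{eq:cutset} for all failed nodes and helper sets, even up to a term $o(\log p)$.

Two recent papers of Sun treat the related problem of distributed linear computation. The first \cite{sun1} brings out the role of the cross-ratio and uses entropic sumset inequalities in its converse. The second \cite{sun2} studies the limiting rate for generic coefficient matrices as the field grows. Our subject is the additive gap, for the structured coefficients of a Reed--Solomon code.

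We take the constant-gap and outage-set viewpoint from the analysis of the Gaussian X-channel by Niesen and Maddah-Ali \cite{nm}. They design alignment in a carry-free model that keeps the digits of the channel gains, and they transfer the design to real arithmetic at a bounded cost. Decoding is then a question of Diophantine approximation at finite precision, which they settle outside a small outage set of gains. Our decoding conditions are analogous, with $\F_p$ in place of the Gaussian channel and $\log p$ in place of the number of bits above the noise level.

\subsection{Summary of Results}

\subsubsection{Constant-Gap Repair}
For all parameters and every prime, we give an explicit code and explicit helper functions that exceed \eqref{eq:cutset} by at most $8d^2s^{d+1}\log n$ bits (Theorem~\ref{thm:upper}).

\subsubsection{A Matching Exponential Lower Bound}
For $k\ge3$ and large $p$, every Reed--Solomon code over $\F_p$ has gap at least $s^{d-4}/(1000d^2)$ (Theorem~\ref{thm:lower}). The same theorem gives an exponential sub-packetization bound for Reed--Solomon codes that allows nonlinear and slightly suboptimal repair.

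\subsubsection{The Gap of Almost Every Code}
Almost all evaluation points attain \eqref{eq:cutset} to first order. For $k\ge3$ their gap is unbounded, and we find its exact order (Theorem~\ref{thm:typical}).

\subsubsection{An Inequality for Polynomial Dilates}
If a random variable is almost invariant under a few dilations, then it is almost invariant under any integer polynomial in them. The loss is linear in the degree and in the logarithm of the coefficients (Lemma~\ref{lem:dilate}).

\subsection{Organization}

Section~\ref{sec:digits} compares carry-free and prime-field arithmetic. Section~\ref{sec:model} defines the problem, and Section~\ref{sec:main} states the results. They are proved in Sections~\ref{sec:best} and~\ref{sec:typical}, using lemmas established in Section~\ref{sec:found}. Section~\ref{sec:conclusion} lists open questions.

\section{Digit Models}\label{sec:digits}

This section is motivation; the proofs do not depend on it.

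\subsection{Carry-Free Model}

Let $\F=\F_2[t]/(P(t))$, and define the digits of $y\in\F$ by the expansion $y/P=\sum_{j\ge1}[y]_jt^{-j}$. Addition acts digit by digit. Multiplication by $\gamma$ acts through a triangular Toeplitz matrix formed from the coefficients of $\gamma$, as in the deterministic model of \cite{nm}.

Suppose that helper $i$ sends the leading digits of $\gamma y_i$ for each $\gamma$ in a list of \emph{multipliers}. The receiver then knows the same digits of $\gamma\sum_iy_i$. With one digit per multiplier, this describes every $\F_2$-linear repair scheme.

\subsection{Prime-Field Model}

The digits of $y\in\F_p$ are those of the real number $y/p$ modulo one. There are now carries, and $q$ digits of each of $d$ terms determine only about $q-\log d$ digits of their sum. Each multiplier therefore wastes about $\log d$ bits. A constant gap calls for boundedly many multipliers with many digits each.

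\begin{example}
For $k=2$ and $d=3$, the lost symbol $y_z$ and the helper symbols can be scaled so that
\[
y_z+y_1+y_2=0,\qquad \beta y_z+y_2+y_3=0,
\]
where $\beta$ is the cross-ratio of the four evaluation points. Let each helper send $y_i/p$ to precision $1/Q$. The receiver learns $y_z/p$ and $\beta y_z/p$ to precision $2/Q$. Decoding can fail only if $\beta$ is a ratio of two nonzero residues of absolute value below $2p/Q$. With $Q\ge4\sqrt{p/\delta}$, this excludes at most $\delta p$ values of $\beta$, and each helper sends $\frac12\log p+O(\log(2/\delta))$ bits. This is essentially the scheme of \cite{ct}, and its outage analysis parallels that of \cite{nm}.
\end{example}

\subsection{Comparison of the Models}

For $k=3$ and $d=4$, the checks gain the terms $y_4$ and $\beta'y_4$, where $\beta'$ is the cross-ratio of the four helpers. The list of multipliers must now be nearly closed under multiplication by $\beta'$.

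The list $1,\beta',\dots,\beta'^{\ell-1}$ has an edge effect of order $(\log p)/\ell$ bits. In the carry-free model, $\ell$ can be taken large at no cost. In $\F_p$ the carries cost order $\ell$ bits, and the two losses balance at $\sqrt{\log p}$. If $\beta'$ is the reduction of a fixed algebraic number, however, a bounded list is closed up to integer factors and the edge effect disappears. We will see that both estimates are sharp.

\section{Storage Model}\label{sec:model}

\subsection{Notation}

Logarithms are to base two. For $y\in\F_p$, we write $\|y\|$ for the distance from $y/p$ to the nearest integer. A polynomial with integer coefficients has \emph{size at most $L$} if its total degree is at most $L$ and the absolute values of its coefficients sum to at most $2^L$.

\subsection{Repair Problem}

Fix integers $2\le k<d<n$, so that $s=d-k+1\ge2$. Let $\ba=(\alpha_1,\dots,\alpha_n)$ be distinct elements of a finite field $\F$. Node $i$ stores $c_i=f(\alpha_i)$, where $f\in\F[x]$ has degree less than $k$.

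Let $z$ be the failed node and $\cD\not\ni z$ a set of $d$ helpers. A \emph{repair scheme} consists of arbitrary maps $\mu_i:\F\to\mathcal M_i$, $i\in\cD$, such that $(\mu_i(c_i))_{i\in\cD}$ determines $c_z$ for every $f$. Its bandwidth is $\sum_i\log|\mathcal M_i|$. Let $\Delta(\ba,z,\cD)$ be the minimum bandwidth minus the bound \eqref{eq:cutset}. The \emph{gap} of the code is
\[
\Delta(\ba)\triangleq\max_{z,\cD}\Delta(\ba,z,\cD).
\]
One may also repair $B$ codewords jointly, with maps defined on $\F^B$ and bandwidth counted per codeword. Our schemes use $B=1$, and our lower bounds hold for every $B$.

\subsection{Parity Checks}

For $i\in\cD\cup\{z\}$, put $v_i\triangleq\prod_{j}(\alpha_i-\alpha_j)^{-1}$, with $j$ ranging over the other $d$ nodes of this set. For every polynomial $q$ of degree less than $s$,
\begin{equation}\label{eq:check}
\sum_{i\in\cD\cup\{z\}}v_i\,q(\alpha_i)\,c_i=0.
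\end{equation}
Indeed, the sum is the coefficient of $x^d$ in the polynomial interpolating $qf$ at these $d+1$ points, and $\deg(qf)<d$.

We will also need a normalized form. Choose three \emph{base helpers} $i_0,i_1,i_\infty\in\cD$, and define the cross-ratios
\[
\beta_i\triangleq\kappa\,\frac{\alpha_i-\alpha_{i_0}}{\alpha_i-\alpha_{i_\infty}},\qquad
\kappa\triangleq\frac{\alpha_{i_1}-\alpha_{i_\infty}}{\alpha_{i_1}-\alpha_{i_0}}.
\]
They are distinct, with $\beta_{i_0}=0$, $\beta_{i_1}=1$, and $\beta_{i_\infty}=\infty$. Let $\bb$ be the vector of cross-ratios of the other $m\triangleq d-3$ helpers.

For a polynomial $g$ of degree less than $s$, let $g(\infty)$ denote its coefficient of $x^{s-1}$. Substitute
\[
q(x)=(x-\alpha_{i_\infty})^{s-1}\,g\Bigl(\kappa\,\frac{x-\alpha_{i_0}}{x-\alpha_{i_\infty}}\Bigr)
\]
into \eqref{eq:check}. This yields nonzero constants $w_i$, independent of $g$, such that the scaled symbols $y_i\triangleq w_ic_i$ satisfy
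\begin{equation}\label{eq:normal}
\sum_{i\in\cD\cup\{z\}}g(\beta_i)\,y_i=0.
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Best Evaluation Points}

\begin{theorem}\label{thm:upper}
For all $2\le k<d<n$ and every prime $p\ge n$, there are evaluation points $\ba\in\F_p^n$ with
\[
\Delta(\ba)\le8d^2s^{d+1}\log n.
\]
\end{theorem}

The points are $s$th roots, modulo $p$, of small coprime integers. In characteristic zero, each of these roots has degree $s$ over the field generated by the others. This imitates the choice of points in \cite{tyb}, with a number field replacing the tower of finite fields. The next theorem shows that the factor $s^d$ cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $3\le k<d<n$, and let $\F=\F_{p^l}$ with $l<s^{d-2}$. Then all evaluation points $\ba\in\F^n$ satisfy
\[
\Delta(\ba)\ge\min\Bigl\{\frac{s^{d-4}}{1000\,d^2},\ \frac{\log|\F|}{1500\,s^3d^3}\Bigr\}.
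\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:best}. Together they determine the optimal gap up to polynomial factors.

\begin{corollary}
Let $3\le k<d<n$, and let $p\ge n$ be a prime with $\log p\ge2ds^{d-1}$. Then
\[
\frac{s^{d-4}}{1000\,d^2}\le\min_{\ba\in\F_p^n}\Delta(\ba)\le8d^2s^{d+1}\log n.
\]
\end{corollary}

Theorem~\ref{thm:lower} also applies to extension fields. A Reed--Solomon code whose gap is below the stated minimum needs extension degree at least $s^{d-2}$, whatever functions its helpers compute.

\subsection{Typical Evaluation Points}

\begin{theorem}\label{thm:typical}
Fix $3\le k<d<n$. There are constants $C_1,C_2>0$ with the following property. For every sufficiently large prime $p$, all but a fraction $p^{-1/3}$ of the tuples $\ba$ of distinct points of $\F_p$ satisfy
\[
C_1(\log p)^{1-\frac1{d-2}}\le\Delta(\ba,z,\cD)\le C_2(\log p)^{1-\frac1{d-2}}
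\]
simultaneously for all $z$ and $\cD$.
\end{theorem}

The proof is given in Section~\ref{sec:typical}. Thus almost every Reed--Solomon code over a large prime field has repair bandwidth $(1+o(1))\frac ds\log p$. For the X-channel in \cite{nm}, removing a small outage set leaves a constant gap. Here the situation is reversed: for $k\ge3$, the codes with constant gap lie inside the outage set.

\section{Proof of Theorems~\ref{thm:upper} and~\ref{thm:lower} (Best Evaluation Points)}\label{sec:best}

\subsection{Achievability}

All our schemes have the following form.

\begin{lemma}\label{lem:scheme}
Suppose that nonzero multiples $y_i$ of the symbols $c_i\in\F_p$ satisfy $\sum_{i\in\cD\cup\{z\}}\theta_{ij}y_i=0$ for $0\le j<s$. Let $\Gamma,\Gamma'$ be finite lists in $\F_p$, and let $A\ge1$ and $\varepsilon>0$. Assume that
\begin{enumerate}
\item each product $\gamma\theta_{ij}$ with $\gamma\in\Gamma$ and $i\in\cD$ equals $u\gamma'$ for some $\gamma'\in\Gamma'$ and some integer $u$ with $|u|\le A$;
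\item only $y=0$ satisfies $\|\gamma\theta_{zj}y\|<\varepsilon$ for all $\gamma\in\Gamma$ and all $j$.
\end{enumerate}
Then there is a repair scheme in which each helper sends $|\Gamma'|\log\lceil dA/\varepsilon\rceil$ bits.
\end{lemma}

\begin{IEEEproof}
Let $K=\lceil dA/\varepsilon\rceil$. Helper $i$ sends $\lfloor K(\gamma'y_i\bmod p)/p\rfloor$ for each $\gamma'\in\Gamma'$. If two codewords produce the same messages, their difference $(y_i)$ satisfies $\|\gamma'y_i\|<1/K$ for all $i\in\cD$ and $\gamma'\in\Gamma'$. Multiplying the $j$th check by $\gamma$ and using the first assumption gives $\|\gamma\theta_{zj}y_z\|<dA/K\le\varepsilon$. By the second assumption, $y_z=0$.
\end{IEEEproof}

We now prove Theorem~\ref{thm:upper}. Put $A\triangleq(ns)^{2s}$. If $p\le A$, choose any points and download $k$ whole symbols. The gap is then at most $k\log A\le4ks\log n$, which is within the claimed bound.

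Assume $p>A$. Divide the first $ns$ primes, each of which is at most $(ns)^2$, into $n$ blocks of $s$ primes. The group $\F_p^*/(\F_p^*)^s$ has at most $s$ elements. Hence two of the $s+1$ prefix products of block $i$, counting the empty one, lie in the same class. Their ratio $a_i$ is an $s$th power modulo $p$. The integers $a_i$ are squarefree and pairwise coprime, and $1<a_i\le A$. Choose $\alpha_i\in\F_p$ with
\[
\alpha_i^s=a_i.
\]
These points are distinct, because the $a_i$ are distinct modulo $p$.

\begin{lemma}\label{lem:det}
Fix $d+1$ of these points, and let $N=s^{d+1}$. For every $y\in\F_p^*$, some monomial $\gamma$ in the points, of degree less than $s$ in each, satisfies
\[
\|\gamma y\|\ge\frac{p^{-1/N}}{NA^{d+1}}.
\]
\end{lemma}

The proof is in Section~\ref{sec:decoding}. Given $z$ and $\cD$, we apply Lemma~\ref{lem:scheme} to the checks \eqref{eq:check}, with $y_i=v_ic_i$ and $\theta_{ij}=\alpha_i^j$. Let $\Gamma=\Gamma'$ consist of the $s^d$ monomials in $(\alpha_i)_{i\in\cD}$ of degree less than $s$ in each point.

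The first assumption holds with $u\in\{1,a_i\}$. The products $\gamma\alpha_z^j$ are exactly the $N$ monomials of Lemma~\ref{lem:det}, so the second assumption holds with $\varepsilon=p^{-1/N}/(NA^{d+1})$. Each helper therefore sends at most
\[
s^d\log\bigl(2dNA^{d+2}p^{1/N}\bigr)=\tfrac1s\log p+s^d\log\bigl(2dNA^{d+2}\bigr)
\]
bits. Since $2\le s<n$ and $3\le d<n$,
\[
\log\bigl(2dNA^{d+2}\bigr)\le\bigl(\tfrac32+(d+1)+4s(d+2)\bigr)\log n\le8sd\log n.
\]
Summing over the $d$ helpers proves Theorem~\ref{thm:upper}.\hfill\IEEEQED

\subsection{Lower Bound}

Fix $z$, $\cD$, and three base helpers. A \emph{relation of size $L$} is a polynomial $F\in\Z[x_1,\dots,x_m,x]$ of size at most $L$ and of degree less than $s$ in $x$, such that $F(\bb,x)$ is a nonzero element of $\F[x]$ with root $\beta_z$. The next lemma says that a small relation obstructs every repair scheme.

\begin{lemma}\label{lem:relation}
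Let $k\ge3$, and let $\F$ be any finite field. If there is a relation of integer size $L\ge2d$, then
\[
\Delta(\ba,z,\cD)\ge\frac{\log|\F|}{500\,s^2d^2L}.
\]
The same bound holds per codeword under joint repair.
\end{lemma}

The proof is in Section~\ref{sec:entropy}. To deduce Theorem~\ref{thm:lower}, take any $d+1$ nodes and use three of them as base nodes. Number the cross-ratios of the others $\beta_1,\dots,\beta_{d-2}$. Put $N\triangleq s^{d-2}$ and $Q\triangleq\lfloor|\F|^{1/N}\rfloor$. Since $l<N$, we have $1\le Q<p$.

There are $(Q+1)^N>|\F|$ polynomials in $d-2$ variables with degree less than $s$ in each variable and coefficients in $\{0,\dots,Q\}$. Two of them agree at $(\beta_1,\dots,\beta_{d-2})$. Their difference $G$ vanishes at this point and is nonzero modulo $p$. Its size is at most
\[
L\triangleq\Bigl\lceil sd+\frac{\log|\F|}{N}\Bigr\rceil\le\max\Bigl\{3sd,\ \frac{2\log|\F|}{N}\Bigr\}.
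\]

Let $r\ge1$ be the least index for which $G(\beta_1,\dots,\beta_r,x_{r+1},\dots,x_{d-2})$ is the zero polynomial over $\F$. View $G$ as a polynomial in $x_{r+1},\dots,x_{d-2}$. By minimality, one of its coefficients $F\in\Z[x_1,\dots,x_r]$ is such that $F(\beta_1,\dots,\beta_{r-1},x)$ is nonzero. By the choice of $r$, this polynomial has the root $\beta_r$.

So $F$ is a relation of size $L\ge2d$ for the repair of the node with cross-ratio $\beta_r$ from the other $d$ nodes. Lemma~\ref{lem:relation} and the bound on $L$ give Theorem~\ref{thm:lower}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:typical} (Typical Evaluation Points)}\label{sec:typical}

In this section $m=d-3\ge1$, implied constants depend only on $n$, and $p$ is large. Set
\[
\ell\triangleq\bigl\lceil(\log p)^{1/(m+1)}\bigr\rceil,\qquad
Q_1\triangleq\bigl\lceil3p^{1/(2s\ell^m)}\bigr\rceil,\qquad
Q_2\triangleq\bigl\lfloor p^{1/(2\ell^m)}\bigr\rfloor.
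\]
Let $\mathcal F(r,Q)$ be the set of nonzero $F\in\Z[x_1,\dots,x_m,x]$ with degree less than $\ell$ in each $x_j$, degree less than $r$ in $x$, and coefficients in $[-Q,Q]$. For each pair $(z,\cD)$, take the first three helpers as base helpers. We say that $\ba$ is in \emph{outage} if, for some pair, a member of $\mathcal F(s,Q_1)\cup\mathcal F(1,Q_2)$ vanishes at $(\bb,\beta_z)$.

The two families have at most $9^{s\ell^m}\sqrt p$ and $3^{\ell^m}\sqrt p$ members. Both numbers are $p^{1/2+o(1)}$, since $\ell^m=o(\log p)$. Each member is nonzero modulo $p$ and has degree at most $m\ell+s$, so it has at most $(m\ell+s)p^m$ zeros in $\F_p^{m+1}$.

Now let $\ba$ be uniformly random and condition on the three base points. Then $(\bb,\beta_z)$ is uniform on the tuples of distinct elements of $\F_p\setminus\{0,1,\kappa\}$, and there are at least $p^{m+1}/2$ such tuples. A union bound over the polynomials and the pairs $(z,\cD)$ shows that outage has probability at most $p^{-1/2+o(1)}\le p^{-1/3}$. From now on $\ba$ is not in outage, and $(z,\cD)$ is arbitrary.

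\subsection{Achievability}

The multipliers will be monomials in the cross-ratios, as in asymptotic alignment \cite{cadambe,motahari,yb}. The following count plays the part of the finite-precision Groshev theorem in \cite{nm}.

\begin{lemma}\label{lem:bohr}
Let $\lambda_1,\dots,\lambda_N\in\F_p$, and let $Q$ be a positive integer. Suppose that $\sum_ru_r\lambda_r\ne0$ for all integers $|u_r|<Q$ that are not all zero. Then the fraction of $y\in\F_p$ with $\|\lambda_ry\|\le1/(2Q)$ for all $r$ is at most $(3/Q)^N$.
\end{lemma}

The proof is in Section~\ref{sec:decoding}. We apply the lemma with $Q=Q_1$ to the $N=s\ell^m$ elements $\gamma\beta_z^j$, where $0\le j<s$ and $\gamma$ is a monomial in $\bb$ of degree less than $\ell$ in each entry. Its hypothesis holds because $\ba$ is not in outage. The resulting set $E\subseteq\F_p$ has density at most $p^{-1/2}$.

Draw $\xi_1,\xi_2$ independently and uniformly from $\F_p$. The expected number of $y\ne0$ with $\xi_1y\in E$ and $\xi_2y\in E$ is at most $(p-1)/p<1$. We can therefore fix $\xi_1,\xi_2$ for which there is no such $y$.

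Let $\Gamma$ list the products of $\xi_1$ or $\xi_2$ with a monomial in $\bb$ of degree less than $\ell$ in each entry. Define $\Gamma'$ in the same way with $\ell+s-1$ in place of $\ell$. Use the checks \eqref{eq:normal} with $g(x)=x^j$. The coefficient of each helper is $0$, $1$, or the $j$th power of an entry of $\bb$. Hence Lemma~\ref{lem:scheme} applies with $A=1$ and $\varepsilon=1/(2Q_1)$, and each helper sends
\begin{align*}
2(\ell+s-1)^m\log(2dQ_1)
&\le\Bigl(1+\frac{s-1}{\ell}\Bigr)^m\frac{\log p}{s}+2(\ell+s-1)^m\log(8d)\\
&=\frac{\log p}{s}+O\Bigl(\frac{\log p}{\ell}+\ell^m\Bigr)
\end{align*}
bits. Both error terms are $O((\log p)^{m/(m+1)})$, and $m/(m+1)=1-1/(d-2)$.

\subsection{Lower Bound}

Since $(Q_2+1)^{2\ell^m}>p$, the pigeonhole principle gives a polynomial $F=F_0+xF_1\in\mathcal F(2,Q_2)$ with $F(\bb,\beta_z)=0$. At least one of $F_0,F_1$ belongs to $\mathcal F(1,Q_2)$ and thus does not vanish at $\bb$. Hence $F(\bb,x)$ is a nonzero polynomial.

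The degree of $F$ is at most $m\ell$. Since $\log p\le\ell^{m+1}$, the absolute values of its coefficients sum to at most $2\ell^m2^{\ell/2}$. So $F$ is a relation of size $2d\ell$, and Lemma~\ref{lem:relation} gives
\[
\Delta(\ba,z,\cD)\ge\frac{\log p}{1000\,s^2d^3\ell}.
\]
This completes the proof of Theorem~\ref{thm:typical}.\hfill\IEEEQED

\section{Mathematical Foundations}\label{sec:found}

\subsection{Decoding Conditions}\label{sec:decoding}

We use a theorem of Besicovitch \cite{bes} in the following form. If $a_1,\dots,a_r>1$ are squarefree and pairwise coprime, then the $s^r$ real numbers $\prod_ia_i^{e_i/s}$ with $0\le e_i<s$ are linearly independent over $\mathbb Q$.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:det}]
Let $R$ be the ring generated by the $d+1$ real roots $a_i^{1/s}$. By Besicovitch's theorem, the $N$ monomials of degree less than $s$ in each root form a $\Z$-basis of $R$. Hence $a_i^{1/s}\mapsto\alpha_i$ defines a ring homomorphism $R\to\F_p$, written $\gamma\mapsto\bar\gamma$. The $\mathbb Q$-span of $R$ is a field.

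Let $\varepsilon=p^{-1/N}/(NA^{d+1})$, and suppose that $y\ne0$ satisfies $\|\bar\gamma y\|<\varepsilon$ for all basis elements $\gamma$. Define a $\Z$-linear map $\phi:R\to\Z$ by letting $\phi(\gamma)$ be a representative of $\bar\gamma y$ of absolute value less than $\varepsilon p$. Then $\phi(\omega)\equiv\bar\omega y\pmod p$ for every $\omega\in R$.

Consider the $N\times N$ integer matrix $\Phi=(\phi(\gamma\gamma'))$, indexed by the basis. It is nonsingular. Otherwise $\phi$, extended to the field, would vanish on all multiples of some nonzero element, which contradicts $\phi(1)\ne0$. Modulo $p$ the entries of $\Phi$ are $\bar\gamma\bar\gamma'y$, so its rank modulo $p$ is one. Thus $p^{N-1}$ divides $\det\Phi$.

Each product $\gamma\gamma'$ is a basis element times a positive integer at most $A^{d+1}$. Therefore
\[
p^{N-1}\le|\det\Phi|<\bigl(NA^{d+1}\varepsilon p\bigr)^N=p^{N-1},
\]
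a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:bohr}]
The Fej\'er kernel
\[
K(\theta)=\sum_{|u|<Q}\Bigl(1-\frac{|u|}{Q}\Bigr)e^{2\pi\mathrm{i}u\theta}=\frac{\sin^2(\pi Q\theta)}{Q\sin^2(\pi\theta)}
\]
is nonnegative, and it is at least $4Q/\pi^2>Q/3$ when $|\theta|\le1/(2Q)$. Expand $\prod_rK(\lambda_ry/p)$ and average over $y\in\F_p$. By hypothesis only the constant term survives, so the average is one. The claim follows from Markov's inequality.
\end{IEEEproof}

\subsection{Entropy Inequalities}\label{sec:entropy}

Fix $B\ge1$ and put $\nu\triangleq B\log|\F|$. A \emph{source} $\sV=(V\mid W)$ is a random vector $V\in\F^B$ together with finitely valued side information $W$. Its entropy is $H(\sV)\triangleq H(V\mid W)$. For $t\in\F$, put $t\sV\triangleq(tV\mid W)$.

In a sum of sources, every term is a fresh independent copy, and all the side information is kept. Thus $t\sV+t'\sV$ differs from $(t+t')\sV$. We use the following standard inequalities:
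\begin{align}
H(\sU+\sV)&\ge H(\sU),\label{eq:mono}\\
H(\sU+\sV+\sX)-H(\sU+\sV)&\le H(\sU+\sX)-H(\sU),\label{eq:sub}\\
H(\sU-\sV)&\le3H(\sU+\sV)-H(\sU)-H(\sV).\label{eq:diff}
\end{align}
Without side information, \eqref{eq:sub} is the data-processing inequality and \eqref{eq:diff} is the sum--difference inequality \cite{tao}. The general case follows by averaging. Define
\[
\rho(\sU,\sV)\triangleq H(\sU+\sV)-\tfrac12H(\sU)-\tfrac12H(\sV).
\]
This quantity is symmetric, and it is unchanged when both sources are multiplied by the same nonzero scalar. By \eqref{eq:mono} and \eqref{eq:sub}, it is nonnegative and obeys the triangle inequality.

\begin{lemma}\label{lem:dilate}
Let $\sV$ be a source, let $\bt=(\tau_1,\dots,\tau_m)\in(\F^*)^m$, and put
\[
\sigma\triangleq H\bigl(\sV+(-1)\sV+\tau_1\sV+\dots+\tau_m\sV\bigr)-H(\sV).
\]
If $F\in\Z[x_1,\dots,x_m]$ has size at most $L$, where $L\ge1$ is an integer, then
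\[
H\bigl(\sV+F(\bt)\sV\bigr)-H(\sV)\le20L\sigma+2^{-L}\nu.
\]
\end{lemma}

For constant $F$, the logarithmic dependence on the coefficient is analogous to Bukh's bound on sums of dilates \cite{bukh}. The trade-off between degree and coefficient size is the one behind the bounds for transcendental dilates in \cite{kl,cl}. Sumset inequalities were used for alignment converses by Etkin and Ordentlich \cite{eo}. We first use Lemma~\ref{lem:dilate} to prove Lemma~\ref{lem:relation}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:relation}]
Consider a scheme that repairs $B$ codewords with total bandwidth $d\nu/s+B\Delta$. Let the codewords be uniformly random, so that any $k$ of the vectors $y_i\in\F^B$ are independent and uniform. Let $M_i$ be the message of helper $i$, and put
\[
\sY_i\triangleq(y_i\mid M_i),\qquad r_i\triangleq H(M_i)-\nu/s,\qquad\eta\triangleq sB\Delta.
\]
Then $H(\sY_i)=\nu-\nu/s-r_i$ and $\sum_ir_i\le B\Delta$. Below, $(I,P)$ denotes a partition of $\cD$ with $|I|=k-1\ge2$ and $|P|=s\ge2$.

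\emph{Step 1: the messages are almost independent.}
The symbol $y_z$ is independent of $M_I$ and is determined by $(M_I,M_P)$. Hence
\begin{equation}\label{eq:chain}
H(M_P\mid M_I)=\nu+H(M_P\mid M_I,y_z).
\end{equation}
In particular, $\sum_{j\in P}r_j\ge0$ for every $P$. Apply this to the $s$ smallest values of $r_j$. The remaining values are then nonnegative and sum to at most $B\Delta$, so $r_i\le B\Delta$ for all $i$. It follows that
\[
|r_i|\le\eta,\qquad\sum_{j\in P}H(M_j)\le\nu+\eta.
\]
Combining this with \eqref{eq:chain} and the independence of the messages in $I$, we obtain
\begin{equation}\label{eq:indep}
H(M_P\mid M_I,y_z)\le\eta,\qquad\sum_{i\in\cD}H(M_i)-H(M_\cD)\le\eta.
\end{equation}

\emph{Step 2: the interference is almost aligned.}
Put $\sV\triangleq\sY_{i_\infty}$, and take a partition with $i_\infty\in I$. For $j\in P$, let $g_j(x)\triangleq\prod_{j'\in P\setminus\{j\}}(x-\beta_{j'})$, so that $g_j(\infty)=1$. The check \eqref{eq:normal} for $g_j$ involves only $y_j$, $y_z$, and $(y_i)_{i\in I}$, all with nonzero coefficients. Thus, by \eqref{eq:indep},
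\[
H\Bigl(\sum_{i\in I}g_j(\beta_i)\sY_i\Bigr)=H(y_j\mid M_I,y_z)\le\eta+H(\sY_j).
\]
Dropping all but two terms by \eqref{eq:mono}, we find
\begin{equation}\label{eq:close}
\rho\bigl(\sV,g_j(\beta_i)\sY_i\bigr)\le3\eta\qquad\text{for }i\in I\setminus\{i_\infty\}.
\end{equation}

For $j\in\cD\setminus\{i_0,i_\infty\}$, choose a partition with $i_0,i_\infty\in I$ and $j,i_1\in P$. Then $g_{i_1}(0)=\beta_jg_j(0)$. Two uses of \eqref{eq:close} with $i=i_0$ give
\[
\rho(\sV,\beta_j\sV)\le\rho\bigl(\sV,g_{i_1}(0)\sY_{i_0}\bigr)+\rho\bigl(\beta_jg_j(0)\sY_{i_0},\beta_j\sV\bigr)\le6\eta.
\]
The case $j=i_1$ reads $\rho(\sV,\sV)\le6\eta$, so \eqref{eq:diff} gives $\rho(\sV,-\sV)\le18\eta$. By \eqref{eq:sub}, the quantity $\sigma$ of Lemma~\ref{lem:dilate} for $\bt=\bb$ is at most $18\eta+6(d-3)\eta=6d\eta$.

Call an element of $\F$ \emph{small} if it is the value at $\bb$ of an integer polynomial of size at most $L$. Lemma~\ref{lem:dilate} shows that
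\begin{equation}\label{eq:small}
\rho(\sV,t\sV)\le\zeta\triangleq120Ld\eta+2^{-L}\nu\qquad\text{for all small }t\ne0.
\end{equation}
Moreover, every helper $i$ has a small $\pi_i\ne0$ with $\rho(\sV,\pi_i\sY_i)\le6\eta$. For $i=i_\infty$ take $\pi_i=1$. Otherwise choose a partition with $i,i_\infty\in I$, and take $\pi_i=g_j(\beta_i)$ in \eqref{eq:close}. This element is small because $L\ge s$.

For small $t\ne0$, the triangle inequality and scale invariance now give
\[
\rho(\sV,t\sY_i)\le\rho(\pi_i\sV,t\sV)+\rho(\sV,\pi_i\sY_i)\le2\zeta+6\eta.
\]
Since $H(\sY_i)-H(\sV)\le2\eta$, it follows that
\begin{equation}\label{eq:absorb}
H(\sV+t\sY_i)-H(\sV)\le2\zeta+7\eta.
\end{equation}
This bound holds trivially for $t=0$ as well.

\emph{Step 3: a relation makes the messages dependent.}
Let $F$ be the relation, and put $g(x)\triangleq F(\bb,x)$ and $t_i\triangleq g(\beta_i)$ for $i\in\cD$. Each $t_i$ is small. Some $t_{i^*}$ is nonzero, because $g$ has fewer than $s$ roots. Since $g(\beta_z)=0$, the check \eqref{eq:normal} reads $\sum_{i\in\cD}t_iy_i=0$.

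Let $(U_i\mid W_i)$, $i\in\cD$, be independent copies of $\sV$, independent of the codewords. Put $W\triangleq(W_i)_{i\in\cD}$ and $Z_i\triangleq t_iy_i+U_i$. We bound
\[
\Lambda\triangleq\sum_{i\in\cD}H(Z_i\mid W)-H(Z_\cD\mid W)
\]
from both sides.

For the lower bound, note that $Z_{i^*}$ is uniform given $W$. It is also determined by the other $Z_i$ together with $\sum_iZ_i=\sum_iU_i$. Hence, by \eqref{eq:sub} and $\rho(\sV,\sV)\le6\eta$,
\[
\Lambda\ge\nu-H\Bigl(\sum_iU_i\Bigm|W\Bigr)\ge\nu-H(\sV)-6(d-1)\eta\ge\frac\nu s-(6d-5)\eta.
\]

For the upper bound, replacing each $Z_i$ by the pair $(Z_i,M_i)$ can only increase $\Lambda$, since $H(M_\cD\mid Z_\cD,W)\le\sum_iH(M_i\mid Z_i,W)$. Also $H(Z_\cD\mid M_\cD,W)\ge H(Z_\cD\mid y_\cD,W)=dH(\sV)$. Using \eqref{eq:indep} and \eqref{eq:absorb}, we obtain
\begin{align*}
\Lambda&\le\sum_iH(M_i)-H(M_\cD)+\sum_i\bigl(H(\sV+t_i\sY_i)-H(\sV)\bigr)\\
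&\le\eta+d(2\zeta+7\eta).
\end{align*}

Comparing the two bounds gives
\[
\nu/s\le13d\eta+240Ld^2\eta+2d\,2^{-L}\nu.
\]
As $L\ge2d$ and $d\ge4$, the last term is at most $\nu/(2s)$, and $13d\le Ld^2$. Thus $\nu\le482\,sLd^2\eta=482\,s^2d^2LB\Delta$, which proves the lemma.
\end{IEEEproof}

It remains to prove Lemma~\ref{lem:dilate}. For any source $\sU$, write
\[
\cT\sU\triangleq\sU+(-1)\sU+\tau_1\sU+\dots+\tau_m\sU.
\]
Then $\cT^J\sU$ has one independent term for each word of length $J$ in the $m+2$ letters $1,-1,\tau_1,\dots,\tau_m$. The coefficient of that term is the product of the letters.

A \emph{refinement} of $\sV=(V\mid W)$ is a source $(V\mid W,W')$, where $W'$ is finitely valued and has any joint law with $(V,W)$. The next lemma shows that, after a small refinement, the entropy of $\cT^J\sV$ grows only linearly in $J$. Its proof combines the minimization idea of Petridis \cite{petridis} with the fibring argument of Gowers, Green, Manners, and Tao \cite{ggmt}. See \cite{nnz} for another entropic approach to Pl\"unnecke's inequality.

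\begin{lemma}\label{lem:growth}
For every integer $J\ge1$ and every $\delta>0$, there is a refinement $\sV'$ of $\sV$ with
\[
H(\sV)-H(\sV')\le J\sigma,\qquad H(\cT^J\sV')\le H(\sV)+2J(\sigma+\delta).
\]
\end{lemma}

\begin{IEEEproof}
Put $\Psi(\sU)\triangleq H(\cT\sU)-(1+1/J)H(\sU)$, and let $\delta'\triangleq\delta/(m+2)^J$. The functional $\Psi$ is bounded below. Choose a refinement $\sV'$ such that $\Psi(\sV')$ is within $\delta'$ of the infimum over all refinements of $\sV$, and such that
\begin{equation}\label{eq:choice}
\Psi(\sV')\le\Psi(\sV)=\sigma-H(\sV)/J.
\end{equation}
By \eqref{eq:mono}, $\Psi(\sV')\ge-H(\sV')/J$. This gives the first claim.

Write $\sV'=(V\mid W^*)$. Let $\sU=(U\mid W_U)$ be any source, drawn independently, and let $t\ne0$. Define the further refinement $\sV''\triangleq(V\mid W^*,W_U,U+tV)$. By the chain rule,
\[
H(\sU)+H(\sV')=H(\sU+t\sV')+H(\sV'').
\]
Next take independent copies $U_b,V_b$ for each letter $b$, and let $\Omega$ collect their side information. Then
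\begin{align*}
H(\cT\sU)+H(\cT\sV')
&=H\Bigl(\sum_bb(U_b+tV_b)\Bigm|\Omega\Bigr)+H\Bigl(\sum_bbV_b\Bigm|\sum_bb(U_b+tV_b),\Omega\Bigr)\\
&\ge H\bigl(\cT(\sU+t\sV')\bigr)+H(\cT\sV''),
\end{align*}
where the inequality comes from conditioning on every $U_b+tV_b$ separately. The last two displays give $\Psi(\sU+t\sV')+\Psi(\sV'')\le\Psi(\sU)+\Psi(\sV')$. Since $\sV''$ is also a refinement of $\sV$, we conclude that
\[
\Psi(\sU+t\sV')\le\Psi(\sU)+\delta'.
\]

For $j\le J$, the source $\cT^j\sV'$ is obtained from $\sV'$ by adding fewer than $(m+2)^J$ dilates of $\sV'$. So \eqref{eq:choice} yields $\Psi(\cT^j\sV')\le\sigma-H(\sV)/J+\delta$. In terms of $h_j\triangleq H(\cT^j\sV')-H(\sV)$, this says
\[
h_{j+1}\le(1+1/J)h_j+\sigma+\delta.
\]
Since $h_0\le0$, we get $h_J\le J\bigl((1+1/J)^J-1\bigr)(\sigma+\delta)\le2J(\sigma+\delta)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dilate}]
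Apply Lemma~\ref{lem:growth} with $J\triangleq4L+1$, and put $\sU\triangleq\cT^J\sV'$. Write $F$ as a sum of $R\le2^L$ signed monomials, whose values at $\bt$ are $b_1,\dots,b_R\in\F^*$.

Each signed monomial of degree at most $L$ is spelled by at least $2^{J-L-1}=2^{3L}$ words: write the monomial first, and continue with letters $\pm1$ whose product is the required sign. We can therefore select $R$ disjoint groups of $T\triangleq2^{2L}$ terms of $\sU$, such that group $r$ consists of copies of $b_r\sV'$. Let $U_r$ be the sum of group $r$, and let $U$ be the sum of all terms of $\sU$.

Take one more copy $V$ of $\sV'$, and let $\Omega$ collect all side information. The vector $U+F(\bt)V$ is the sum of the vectors $U_r+b_rV$ and of a remainder that is independent of everything else given $\Omega$. The vectors $U_r+b_rV$ are independent given $(V,\Omega)$. Hence
\begin{align*}
H\bigl(\sU+F(\bt)\sV'\bigr)-H(\sU)
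&=I\bigl(V;U+F(\bt)V\bigm|\Omega\bigr)\\
&\le\sum_{r=1}^RI(V;U_r+b_rV\mid\Omega).
\end{align*}
Each summand is the increase in entropy when a $(T+1)$st copy of $\sV'$ is added to a sum of $T$ copies. By \eqref{eq:sub} these increases are nonincreasing in $T$, and their total is at most $\nu$. Each summand is thus at most $\nu/T$, and the whole sum is at most $2^{-L}\nu$.

Removing the refinement from two copies raises the entropy of their sum by at most $2(H(\sV)-H(\sV'))\le2J\sigma$. Since $\sV'$ is one of the terms of $\sU$, it follows that
\begin{align*}
H\bigl(\sV+F(\bt)\sV\bigr)
&\le H\bigl(\sU+F(\bt)\sV'\bigr)+2J\sigma\\
&\le H(\sV)+2J(\sigma+\delta)+2^{-L}\nu+2J\sigma.
\end{align*}
Letting $\delta\to0$ and using $J\le5L$ completes the proof.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Reed--Solomon codes over prime fields can be repaired to within a constant of the cut-set bound in every dimension. For $k\ge3$, the gap is governed by the integer relations among the cross-ratios of the evaluation points. Relations of large degree in the failed node are harmless, and relations among the helpers keep the list of multipliers short. A small relation of degree less than $s$ in the failed node forces a large gap on every scheme.

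Several questions remain. The bounds on the optimal gap differ by a factor polynomial in $n$, and the constants in Theorem~\ref{thm:typical} do not match. We have treated one failure at a time and have not addressed the complexity of decoding. Finally, our schemes improve on trivial repair only when $\log p$ is exponentially large in $d$. Theorem~\ref{thm:lower} shows that this is necessary for a sufficiently small inverse-polynomial relative gap, but it leaves room for a constant relative gap over much smaller prime fields.

\end{document}
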